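# A short proof of small-data global existence for a rigid body in a viscous fluid with Navier slip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Al Baba, Ghosh, Muha and Nečasová proved that a rigid body in a Navier–Stokes fluid, with Navier slip on the body, has a global, exponentially decaying $L^p$–$L^q$ strong solution for small data. We derive this from the frictionless Stokes problem on a fixed domain in three short steps. A similarity transformation removes the friction. An explicit lifting eliminates the pressure and makes the body a finite-rank perturbation. The inverse function theorem then solves the nonlinear problem.

## 1. The theorem

Let $\Omega\subset\mathbb R^3$ be a bounded domain. The body $S\Subset\Omega$ has centre of mass $0$, mass $m>0$ and positive definite inertia tensor $J_0$. The fluid domain $F=\Omega\setminus\overline S$ is connected and of class $C^{2,1}$. Put $\Gamma=\partial S$, $\Sigma=\partial\Omega$ and $\beta=\operatorname{dist}(S,\Sigma)$.

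At time $t$ the body occupies $S(t)=h(t)+Q(t)S$, where
$$h'=\ell,\qquad Q'=[\omega]Q,\qquad h(0)=0,\qquad Q(0)=I,\qquad [\omega]y:=\omega\times y.$$
Write $u_S=\ell+\omega\times(x-h)$ and $\sigma(u,\pi)=2\nu\mathbb Du-\pi I$, where $\mathbb D$ is the symmetric gradient and $\nu>0$. Let $n$ be the normal pointing out of the fluid, and let the subscript $\tau$ denote the tangential part. The system is
$$
\begin{aligned}
&u_t+u\cdot\nabla u=\operatorname{div}\sigma,\quad \operatorname{div}u=0\ \text{ in }F(t),\qquad u=0\ \text{ on }\Sigma,\\
&(u-u_S)\cdot n=0,\quad 2(\mathbb Du\,n)_\tau+\alpha(u-u_S)_\tau=0\ \text{ on }\Gamma(t),\\
&m\ell'=-\int_{\Gamma(t)}\sigma n,\qquad (QJ_0Q^T\omega)'=-\int_{\Gamma(t)}(x-h)\times\sigma n,\\
&u(0)=u_0,\qquad(\ell,\omega)(0)=\xi_0.
\end{aligned}\tag{1}
$$
The friction coefficient $\alpha$ is a function on $\Gamma$, carried along by the body.

Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\overline S$. For $\xi=(\ell,\omega)\in\mathbb R^6$ put
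$$E\xi=\tfrac12\operatorname{curl}\big(\chi\,(\ell\times y-|y|^2\omega)\big).$$
This field is smooth and solenoidal. It vanishes near $\Sigma$ and equals $\ell+\omega\times y$ near $\Gamma$. We assume:

- **(H1)** $1<p,q<\infty$ and $\frac1p+\frac3{2q}\le\frac32$.
- **(H2)** $0\le\alpha\in W^{1-1/r,r}(\Gamma)$ for some finite $r\ge q$ with $r>3/2$.
- **(H3)** If $E\xi\cdot n=0$ and $\alpha E\xi=0$ on $\Gamma$, then $\xi=0$.

Condition (H3) is automatic if $\alpha\not\equiv0$, since a nonzero rigid field vanishes at most on a line. It excludes only a frictionless solid of revolution, whose spin is not damped.

Let $\|\cdot\|_q$ and $\|\cdot\|_{k,q}$ be the norms of $L^q(F)$ and $W^{k,q}(F)$. Let $X$ be the space of solenoidal $L^q$ fields with zero normal trace, and let $\mathbb P:L^q\to X$ be the Helmholtz projection. Define
$$N_\alpha v=\big(2(\mathbb Dv\,n)_\tau+\alpha v_\tau\big)\big|_\Gamma,\qquad V=X\cap W^{2,q},\qquad V_\alpha=\{v\in V:\ v|_\Sigma=0,\ N_\alpha v=0\},$$
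$$s=2-2/p,\qquad Y=(X,V_\alpha)_{s/2,p},\qquad B=(L^q,W^{2,q})_{s/2,p}=B^s_{q,p}.$$
Pressures are taken modulo functions of time. With all spatial norms taken over $F(t)$, the size of a solution is
$$
\begin{aligned}
\mathcal N={}&\Big\|e^{\eta t}\big(\|u\|_{W^{2,q}}+\|u_t\|_{L^q}+\|\pi\|_{W^{1,q}/\mathbb R}\big)\Big\|_{L^p(\mathbb R_+)}+\|e^{\eta t}(\ell,\omega)\|_{W^{1,p}(\mathbb R_+)}\\
&+\sup_{t\ge0}e^{\eta t}\big(\|u\|_{B}+|\ell|+|\omega|\big).
\end{aligned}
$$

**Theorem 1.** *Assume (H1)–(H3). There is $\eta_0>0$ such that for each $\eta\in(0,\eta_0)$ there are $\delta_0,C>0$ with the following property. If $0<\delta<\delta_0$,*
$$u_0-E\xi_0\in Y,\tag{2}$$
*and $\|u_0-E\xi_0\|_Y+|\xi_0|\le\delta$, then (1) has exactly one global strong solution with $\mathcal N\le C\delta$. It satisfies $\operatorname{dist}(S(t),\Sigma)\ge\beta/2$ for all $t\ge0$.*

*If $s\notin\{1/q,\,1+1/q\}$, the smallness condition can be replaced by $\|u_0\|_B+|\xi_0|\le\delta$.*

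This is the main theorem of [1] (Theorem 2.1 there), with the same exponents, boundary regularity, class of friction coefficients and decay rates. The printed statement omits a few necessary restrictions, such as (H3). Section 6 shows that Theorem 1 contains it in every case in which it is true. The separate local results of [1] for non-Newtonian fluids are not treated here.

### Previous work

Under the no-slip condition, the $L^2$ theory is due to Takahashi [13], the local $L^p$–$L^q$ theory to Geissert, Götze and Hieber [6], and the global $L^p$–$L^q$ theory to Maity and Tucsnak [11]. The proof in [1] adapts [11] to slip, and it is the only proof of Theorem 1 that I know. The recent exterior-domain papers of Jin [10] and Hishida and Jin [8] rely on [1] for bounded containers.

### What is new

The contribution is the proof, which is shorter at each of its three stages.

1. **Friction.** The proof in [1] imports the Stokes theory with rough friction from [2] and asserts that it extends to mixed boundary conditions. We import only the case $\alpha=0$ and reduce to it by a similarity.
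2. **The body.** The proof in [1] uses a stationary Stokes lifting, an extrapolation space, a representation of the pressure by Neumann problems, an added-mass lemma and $\mathcal R$-bounds. We replace these by one integration by parts against $E\xi$ and a Neumann series.
3. **The nonlinear problem.** The proof in [1] estimates a flow, develops a second linear theory with nonzero divergence, and bounds the nonlinear terms one by one. Our change of variables is explicit and preserves all the constraints. We need only one product estimate.

Several ingredients are borrowed. Finite-rank perturbation followed by an energy argument is the strategy of [11]. The field $E\xi$ is classical. The Piola transform for moving domains goes back to Inoue and Wakimoto [9], and explicit cut-off changes of variables are used in control theory, for example in [3]. The similarity adapts the classical substitution that turns a scalar Robin condition into a Neumann condition. I have not seen it used for the Stokes operator.

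## 2. Standard tools

Besides textbook facts on Sobolev spaces, real interpolation and $\mathbb P$, we use three results. None involves friction or a moving body.

**(T1) Abstract maximal regularity** ([5]; [12, Chapter 3]). Let $X_1\hookrightarrow X_0$ be densely embedded Banach spaces, and put
$$\mathbb W(X_0,X_1)=W^{1,p}(\mathbb R_+;X_0)\cap L^p(\mathbb R_+;X_1).$$
The trace theorem embeds this space in $C_b([0,\infty);(X_0,X_1)_{s/2,p})$.

An operator $A\in\mathcal L(X_1,X_0)$ has *maximal regularity* if, for each $f\in L^p(0,1;X_0)$, the problem $z'+Az=f$, $z(0)=0$ has a unique solution in $W^{1,p}(0,1;X_0)\cap L^p(0,1;X_1)$.

(a) This property is independent of $p\in(1,\infty)$. It implies that $-A$, with domain $X_1$, generates an analytic semigroup.

(b) It holds if and only if, for all large $\lambda$, the operator $\partial_t+\lambda+A$ maps $\{z\in\mathbb W:z(0)=0\}$ onto $L^p(\mathbb R_+;X_0)$ and, uniformly in $\lambda$,
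$$\|z\|_{(\lambda)}:=\|z'\|_{L^pX_0}+\lambda\|z\|_{L^pX_0}+\|z\|_{L^pX_1}\le C\|(\partial_t+\lambda+A)z\|_{L^pX_0}.$$

(c) If it holds and the spectrum of $A$ lies in $\{\operatorname{Re}\lambda>\eta\}$, then $z\mapsto(z'+Az,z(0))$ is an isomorphism from $e^{-\eta t}\mathbb W$ onto $e^{-\eta t}L^p(\mathbb R_+;X_0)\times(X_0,X_1)_{s/2,p}$.

**(T2) The frictionless Stokes operator.** Write $A_\alpha=-\nu\mathbb P\Delta:V_\alpha\to X$. Then $A_0$ has maximal regularity for every $q\in(1,\infty)$.

For $p=q\notin\{3/2,3\}$, this is the theorem of Bothe and Prüss [4, Theorem 4.1] for a bounded $C^{2,1}$ domain with no slip on $\Sigma$ and perfect slip on $\Gamma$; see also [12, Chapter 7]. For $q=3/2$ and $q=3$, existence follows by Riesz–Thorin interpolation of the solution operator, and uniqueness follows from uniqueness for a smaller $q$. Then (T1a) gives all $p$.

**(T3) Bogovskiĭ's operator** [7]. There is a linear right inverse $\mathcal B$ of the divergence on mean-zero functions. It is bounded from $W^{1,q}_0(F)$ to $W^{2,q}_0(F)$ and satisfies $\|\mathcal Bg\|_q\le C\|g\|_{(W^{1,q'})^*}$.

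We use (T3) as follows. Suppose $b\in W^{2,q}$ has $b\cdot n=0$ and $\operatorname{div}b=0$ on $\partial F$. Then $Rb:=b-\mathcal B\operatorname{div}b$ lies in $V$ and has the same value and gradient as $b$ on $\partial F$. Moreover,
$$\|Rb\|_q\le C\|b\|_q,\qquad\|Rb\|_{2,q}\le C\|b\|_{2,q}.\tag{3}$$

We also need the usual perturbation argument.

**Lemma 2.** *If $A$ has maximal regularity, there is $\varepsilon>0$ such that $(I+K)^{-1}(A+G)$ has it too whenever $\|K\|_{\mathcal L(X_0)}\le\varepsilon$ and $\|Gx\|_{X_0}\le\varepsilon\|x\|_{X_1}+c\|x\|_{X_0}$ for some $c$.*

*Proof.* The operators $(I+K)(\partial_t+\lambda)+A+G$ and $\partial_t+\lambda+A$ differ by at most $\varepsilon+c/\lambda$ as maps from the norm $\|\cdot\|_{(\lambda)}$ to $L^pX_0$. Apply (T1b) and a Neumann series. ∎

## 3. Removing the friction

**Proposition 3.** *Under (H2), $A_\alpha$ has maximal regularity.*

*Proof.* By the inverse trace theorem there is $\rho\in W^{2,r}(F)$ with
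$$\rho=0\ \text{ on }\partial F,\qquad\partial_n\rho=-\alpha\ \text{ on }\Gamma.$$
Since $r>3/2$, the function $\rho$ is continuous on $\overline F$. Given $\varepsilon>0$, we can therefore subtract a function in $C_c^\infty(F)$ and arrange that $\|\rho\|_\infty\le\varepsilon$.

Because $r\ge q$ and $r>3/2$, the Hölder and Sobolev inequalities show that multiplication $W^{2,r}\times W^{2,q}\to W^{2,q}$ is bounded. Choose $\rho_1\in C^\infty(\overline F)$ with $\|\rho-\rho_1\|_{2,r}\le\varepsilon$. Then $\|\rho_1\|_\infty\le C\varepsilon$, so
$$\|\rho v\|_{2,q}\le\|(\rho-\rho_1)v\|_{2,q}+\|\rho_1v\|_{2,q}\le C\varepsilon\|v\|_{2,q}+C_\varepsilon\|v\|_{1,q}.$$

Let $v\in V$. On $\partial F$ we have $\rho v=0$, $\nabla(\rho v)=(\partial_n\rho)\,v\otimes n$ and $v\cdot n=0$. Hence
$$\operatorname{div}(\rho v)=0\ \text{ on }\partial F,\qquad N_\alpha(\rho v)=N_0(\rho v)=-\alpha v.\tag{4}$$
So $Kv:=R(\rho v)\in V$ is defined. By (3) and interpolation of $\|v\|_{1,q}$,
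$$\|Kv\|_q\le C\varepsilon\|v\|_q,\qquad\|Kv\|_{2,q}\le C\varepsilon\|v\|_{2,q}+C_\varepsilon\|v\|_q,$$
with $C$ independent of $\varepsilon$.

For small $\varepsilon$, the operator $K$ extends to a strict contraction of $X$. It is also a strict contraction of $V$ in the norm $\|v\|_{2,q}+\lambda\|v\|_q$ with $\lambda$ large. Thus $T=I+K$ is an automorphism of both spaces.

We have $Tv=v$ on $\partial F$, and (4) gives $N_\alpha Tv=N_0v$. Therefore $TV_0=V_\alpha$, and
$$T^{-1}A_\alpha T=(I+K)^{-1}(A_0-\nu\mathbb P\Delta K).$$
For small $\varepsilon$, (T2) and Lemma 2 finish the proof. ∎

## 4. Adding the body

Put $Z_0=X\times\mathbb R^6$, $Z_1=V_\alpha\times\mathbb R^6$, $\mathbf J=\operatorname{diag}(mI,J_0)$ and
$$\mathcal T(U,\Pi)=\Big(\int_\Gamma\sigma(U,\Pi)n,\ \int_\Gamma y\times\sigma(U,\Pi)n\Big).$$
Rigid fields have zero strain. So a field $U\in W^{2,q}(F)$ is solenoidal and satisfies the boundary conditions of (1), with body velocity $\xi$, exactly when $U-E\xi\in V_\alpha$.

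Let $\mathbb E$ be the Banach space of triples $w=(U,\Pi,\xi)$ with
$$e^{\eta t}(U-E\xi,\xi)\in\mathbb W(Z_0,Z_1),\qquad e^{\eta t}\Pi\in L^p(\mathbb R_+;W^{1,q}/\mathbb R).$$
Let $\mathbb F=e^{-\eta t}L^p(\mathbb R_+;L^q\times\mathbb R^6)\times Y\times\mathbb R^6$.

**Proposition 4.** *Under (H2) and (H3) there is $\eta_0>0$ such that, for $0<\eta<\eta_0$, the map*
$$\Lambda w=\big(U_t-\nu\Delta U+\nabla\Pi,\ \ \mathbf J\xi'+\mathcal T(U,\Pi),\ \ U(0)-E\xi(0),\ \ \xi(0)\big)$$
*is an isomorphism from $\mathbb E$ onto $\mathbb F$.*

*Proof.* **Eliminating the pressure.** Let $f$ and $g$ be the prescribed first two components of $\Lambda w$. Define $E^*U\in\mathbb R^6$ and $\mathcal DU\in\mathbb R^6$ by
$$E^*U\cdot\zeta=\int_FU\cdot E\zeta,\qquad\mathcal DU\cdot\zeta=2\nu\int_F\mathbb DU:\mathbb DE\zeta\qquad(\zeta\in\mathbb R^6).$$
Testing the fluid equation $\operatorname{div}\sigma=U_t-f$ with $E\zeta$ gives
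$$\mathcal T(U,\Pi)=E^*(U_t-f)+\mathcal DU.$$
Write $U=v+E\xi$ and $z=(v,\xi)$. The fluid and body equations are then equivalent to $\nabla\Pi=(I-\mathbb P)(f-U_t+\nu\Delta U)$, which determines $\Pi$, together with
$$Mz'+Lz=(\mathbb Pf,\ g+E^*f),$$
where
$$Mz=(\mathbb PU,\ \mathbf J\xi+E^*U),\qquad Lz=(-\nu\mathbb P\Delta U,\ \mathcal DU).$$
We now complexify and use the inner product of $L^2\times\mathbb C^6$. Whenever $v\in L^2$,
$$\langle Mz,z\rangle=\|U\|_2^2+\mathbf J\xi\cdot\bar\xi.\tag{5}$$

**Maximal regularity.** The operator $M-I$ on $Z_0$ is bounded and has finite rank. If $Mz=0$, then $v=-\mathbb PE\xi\in L^2$, so $z=0$ by (5). Thus $M$ is invertible, and $M^{-1}-I$ has finite rank. It follows that
$$\mathcal A:=M^{-1}L=(A_\alpha\oplus0)+G,$$
with $G\in\mathcal L(Z_1,Z_0)$ of finite rank.

For every $\varepsilon>0$ we have $\|Gz\|_{Z_0}\le\varepsilon\|z\|_{Z_1}+C_\varepsilon\|z\|_{Z_0}$. Otherwise there would be unit vectors $z_k\in Z_1$ with $z_k\to0$ in $Z_0$ and $\|Gz_k\|_{Z_0}\ge\varepsilon$. By reflexivity $z_k\rightharpoonup0$ in $Z_1$, so $Gz_k\to0$, a contradiction. By Proposition 3 and Lemma 2, $\mathcal A$ has maximal regularity.

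**The spectrum.** The embedding $Z_1\hookrightarrow Z_0$ is compact. So the spectrum of $\mathcal A$ consists of eigenvalues with no finite accumulation point. Let $Lz=\lambda Mz$ with $z\ne0$.

First, $v\in W^{2,3/2}$. This is clear if $q\ge3/2$. If $q<3/2$, then $v\in W^{2,q}\subset L^{3/2}$, and (H2) also holds with $3/2$ in place of $q$. For large $\mu$, the equation $(\mu+\mathcal A)\tilde z=(\mu+\lambda)z$ therefore has a solution with $W^{2,3/2}$ regularity. Uniqueness at exponent $q$ gives $\tilde z=z$.

Since $W^{2,3/2}\subset W^{1,3}$, we may integrate by parts:
$$\lambda\langle Mz,z\rangle=\langle Lz,z\rangle=2\nu\|\mathbb DU\|_2^2+\nu\int_\Gamma\alpha|v|^2.$$
By (5), $\lambda$ is real and nonnegative.

Suppose $\lambda=0$. Then $U$ is rigid and vanishes on $\Sigma$, so $U=0$ and $v=-E\xi$. Also $v\cdot n=0$ and $\alpha v=0$ on $\Gamma$. By (H3), $z=0$, a contradiction.

Hence $\eta_0:=\inf\operatorname{spec}\mathcal A$ is positive, and (T1c) completes the proof. ∎

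## 5. Proof of Theorem 1

**Change of variables.** For $\theta=(h,Q-I)$ in a small closed ball about $0$ in $\mathbb R^3\times\mathbb R^{3\times3}$, define
$$\Psi_\theta(y)=y+\chi(y)\big(h+(Q-I)y\big),\qquad H_\theta=\frac{\nabla\Psi_\theta}{\det\nabla\Psi_\theta}.$$
Take the ball so small that $|\nabla\Psi_\theta-I|\le\frac12$ and $|\Psi_\theta(y)-y|\le\beta/2$ everywhere. Then $\Psi_\theta$ is a smooth diffeomorphism of $\mathbb R^3$ that fixes every point outside $\Omega$. If $\theta(t)$ is the position of the body, $\Psi_{\theta(t)}$ maps $F$ onto $F(t)$, and $\operatorname{dist}(S(t),\Sigma)\ge\beta/2$.

Introduce new unknowns by
$$u\circ\Psi_\theta=H_\theta U,\qquad\pi\circ\Psi_\theta=\Pi,\qquad\xi=(\tilde\ell,\tilde\omega)=(Q^T\ell,Q^T\omega).$$
The position is recovered from $\xi$ by solving
$$h'=Q\tilde\ell,\qquad Q'=Q[\tilde\omega],\qquad\theta(0)=0.\tag{6}$$

Piola's identity gives $(\operatorname{div}u)\circ\Psi_\theta=\operatorname{div}U/\det\nabla\Psi_\theta$. Near $\Sigma$, the map $\Psi_\theta$ is the identity. Near $\Gamma$, it is a rigid motion and $H_\theta=Q$. So the divergence condition and all the boundary conditions become exactly $U-E\xi\in V_\alpha$. The initial values are unchanged.

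With $\nabla^\theta=(\nabla\Psi_\theta)^{-T}\nabla$ and $\Delta^\theta=\nabla^\theta\cdot\nabla^\theta$, the remaining equations are
$$
\begin{aligned}
\Phi_1(w)&:=\Big(\partial_t+\big(H_\theta U-\partial_t\Psi_\theta\big)\cdot\nabla^\theta-\nu\Delta^\theta\Big)(H_\theta U)+\nabla^\theta\Pi=0,\\
\Phi_2(w)&:=\mathbf J\xi'+\mathcal T(U,\Pi)+\big(m\,\tilde\omega\times\tilde\ell,\ \tilde\omega\times J_0\tilde\omega\big)=0.
\end{aligned}
$$
Thus (1) becomes
$$\Phi(w):=\big(\Phi_1(w),\Phi_2(w),U(0)-E\xi(0),\xi(0)\big)=(0,0,u_0-E\xi_0,\xi_0).\tag{7}$$

Since $Q$ is orthogonal and $\eta>0$, equation (6) gives $\|\theta\|_{W^{1,\infty}}\le C\|e^{\eta t}\xi\|_\infty$. So the change of variables is defined for all time if either $\mathcal N$ or $\|w\|_{\mathbb E}$ is small. In that case the chain rule and the trace theorem give
$$C^{-1}\|w\|_{\mathbb E}\le\mathcal N\le C\|w\|_{\mathbb E}.\tag{8}$$

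**The map $\Phi:\mathbb E\to\mathbb F$ is $C^1$ near $0$.** Expand $\Phi_1$ and substitute (6) for $\theta'$. The result is a finite sum of terms $a(\theta(t),y)\,P(w)$, with $a$ smooth. Each $P(w)$ is one of the following:

- a component of $U_t$, $U$, $\nabla U$, $\nabla^2U$ or $\nabla\Pi$;
- a component of $\xi$ or $U$, multiplied by a component of $U$ or $\nabla U$.

The Picard series for the linear equation (6) shows that $\xi\mapsto\theta$ is analytic from $L^1(\mathbb R_+)$ to $L^\infty(\mathbb R_+)$. Indeed, its $k$-th term is a homogeneous polynomial bounded by $(C\|\xi\|_{L^1})^k/k!$. Also $\|\xi\|_{L^1}+\|\xi\|_{L^\infty}\le C\|w\|_{\mathbb E}$. By Taylor's formula, each map $w\mapsto a(\theta,\cdot)$ is therefore $C^1$ into $L^\infty(\mathbb R_+\times F)$.

Each $P$ is a bounded linear or quadratic map from $\mathbb E$ into $e^{-\eta t}L^pL^q$. This is immediate except for the products of $U$ with $U$ or $\nabla U$. For these it follows from Hölder's inequality, $e^{\eta t}\ge1$, and the embedding
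$$\mathbb W(L^q,W^{2,q})\hookrightarrow L^\infty B\cap L^pW^{2,q}\hookrightarrow L^{3p}L^{3q}\cap L^{3p/2}W^{1,3q/2}.$$
To check the second inclusion, note that (H1) says $1-\frac2{3p}\ge\frac1q$. Hence
$$(B,W^{2,q})_{1/3,1}=B^{2-4/(3p)}_{q,1}\hookrightarrow L^{3q},\qquad(B,W^{2,q})_{2/3,1}=B^{2-2/(3p)}_{q,1}\hookrightarrow W^{1,3q/2}.$$
So $\|U\|_{3q}\le C\|U\|_B^{2/3}\|U\|_{2,q}^{1/3}$ and $\|U\|_{1,3q/2}\le C\|U\|_B^{1/3}\|U\|_{2,q}^{2/3}$. Integrating in time gives the inclusion.

Thus $\Phi_1$ is $C^1$. The other components of $\Phi$ are continuous polynomials of degree at most two.

**Conclusion.** We have $\Phi(0)=0$. In $\Phi'(0)$ the quadratic terms drop out and the coefficients are evaluated at $\theta=0$, where $\Psi_0=\mathrm{id}$ and $H_0=I$. Hence $\Phi'(0)=\Lambda$, which is an isomorphism by Proposition 4.

By the inverse function theorem, $\Phi$ maps a neighbourhood $\mathcal O$ of $0$ bijectively onto a neighbourhood of $0$, with Lipschitz inverse. For small $\delta$, this solves (7) with $\|w\|_{\mathbb E}\le C_1\delta$. By (8), $\mathcal N\le C\delta$.

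Now decrease $\delta_0$ so that, by (8), every solution with $\mathcal N\le C\delta_0$ has $w\in\mathcal O$. This gives uniqueness. The distance bound was built into the choice of $\Psi_\theta$. The last sentence of the theorem is the norm equivalence in Lemma 5(b) below. ∎

## 6. The initial data and the statement in [1]

The proof in [1] passes between the norms of $Y$ and $B$ without comment. We justify this by a standard argument from interpolation with boundary conditions. The lemma is independent of Sections 4 and 5.

For $v\in V$, put $\gamma_0v=v|_\Sigma$ and $\gamma_1v=N_\alpha v$. Put $s_j=j+1/q$ for $j=0,1$.

**Lemma 5.**

(a) *A field $v\in V$ lies in $Y$ if and only if $\gamma_jv=0$ for each $j$ with $s_j\le s$.*

(b) *The norms of $Y$ and $B$ are equivalent on $Y$ if and only if $s\notin\{s_0,s_1\}$.*

*Proof.* For $0<\varepsilon\le1$, put $|v|_\varepsilon=\|v\|_q+\varepsilon^2\|v\|_{2,q}$. Write $\|\cdot\|_\partial$ for boundary $L^q$ norms. We claim that, for $v\in V$,
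$$\varepsilon^{s_j}\|\gamma_jv\|_\partial\le C|v|_\varepsilon,\tag{9}$$
$$\inf_{d\in V_\alpha}|v-d|_\varepsilon\le C\Big(\varepsilon^2\|v\|_{2,q}+\sum_j\varepsilon^{s_j}\|\gamma_jv\|_\partial\Big).\tag{10}$$
Estimate (9) follows from the trace inequality $\|g\|_\partial\le C\|g\|_q^{1-1/q}\|g\|_{1,q}^{1/q}$, since $N_\alpha v=N_0(v-\rho v)$ by (4).

For (10), use the inverse trace theorem to choose $b$ with $\|b\|_{2,q}\le C\|v\|_{2,q}$ and
$$(b,\partial_nb)=(0,\gamma_1v)\ \text{ on }\Gamma,\qquad(b,\partial_nb)=\big(\gamma_0v,-(\operatorname{div}_\Sigma\gamma_0v)\,n\big)\ \text{ on }\Sigma.$$
Then $\gamma_jb=\gamma_jv$, and $b\cdot n=\operatorname{div}b=0$ on $\partial F$. Let $\varphi_\varepsilon$ be a standard cut-off, equal to $1$ near $\partial F$ and supported in the collar $F_\varepsilon$ of width $\varepsilon$. Then $v-R(\varphi_\varepsilon b)\in V_\alpha$.

Integration along normals gives $\|g\|_{L^q(F_\varepsilon)}\le C(\varepsilon^{1/q}\|g\|_\partial+\varepsilon\|\nabla g\|_{L^q(F_\varepsilon)})$. Applying this to $b$ and $\nabla b$, and using (3), we get
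$$|R(\varphi_\varepsilon b)|_\varepsilon\le C\big(\varepsilon^{s_0}\|b\|_\partial+\varepsilon^{s_1}\|\nabla b\|_\partial+\varepsilon^2\|v\|_{2,q}\big).$$
This proves (10), because interpolation between $L^q(\Sigma)$ and $W^{2-1/q,q}(\Sigma)$ gives
$$\varepsilon^{s_1}\|\gamma_0v\|_{W^{1,q}(\Sigma)}\le C\big(\varepsilon^{s_0}\|\gamma_0v\|_\partial+\varepsilon^2\|v\|_{2,q}\big).$$

Recall that $\|v\|_Y$ is equivalent to $\|(2^{ks}\kappa_k)_{k\ge0}\|_{\ell^p}$, where
$$\kappa_k=\inf_{d\in V_\alpha}\big(\|v-d\|_q+4^{-k}\|d\|_{2,q}\big).$$

(a) Sufficiency follows from (10). Conversely, if $v\in V\cap Y$, then $\kappa_k=o(2^{-ks})$. Applying (9) to $v-d$ gives $\|\gamma_jv\|_\partial=o(2^{k(s_j-s)})$. So $\gamma_jv=0$ when $s_j\le s$.

(b) Clearly $Y\hookrightarrow B$. Suppose $s\notin\{s_0,s_1\}$, and let $v\in V_\alpha$, which is dense in $Y$. On a $C^{2,1}$ domain, $\mathbb P$ is bounded on $W^{2,q}$. Projecting near-optimal decompositions of $v$ for the norm of $B$ therefore gives $v_k\in V$ with
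$$a_k:=\|v-v_k\|_q+4^{-k}\|v_k\|_{2,q},\qquad\|(2^{ks}a_k)\|_{\ell^p}\le C\|v\|_B.$$
By (9), $\|\gamma_jv_0\|_\partial\le Ca_0$ and $\|\gamma_j(v_{k+1}-v_k)\|_\partial\le C2^{ks_j}(a_k+a_{k+1})$. If $s>s_j$, then (9) also gives $\gamma_jv_k\to\gamma_jv=0$.

Sum the differences from $0$ if $s<s_j$, and from $\infty$ if $s>s_j$. In both cases,
$$2^{k(s-s_j)}\|\gamma_jv_k\|_\partial\le C\sum_{i\ge0}2^{-|k-i||s-s_j|}\,2^{is}a_i.$$
By (10), $\kappa_k\le C\big(a_k+\sum_j2^{-ks_j}\|\gamma_jv_k\|_\partial\big)$. Young's convolution inequality now gives $\|v\|_Y\le C\|v\|_B$.

Finally, suppose $s=s_j$. The construction of $Rb$ above provides $v\in V$ with $\gamma_jv\ne0=\gamma_{1-j}v$. By (10), there are $c_k$ with $v-c_k\in V_\alpha$ and $|c_k|_{2^{-k}}\le C2^{-ks}$. The $J$-method gives
$$\Big\|\frac1N\sum_{k=1}^Nc_k\Big\|_B\le CN^{1/p-1}\to0.$$
So $v$ lies in the $B$-closure of $Y$, but $v\notin Y$ by (a). Hence the norms are not equivalent. ∎

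### Comparison with [1, Theorem 2.1]

**The class of $\alpha$.** Condition (H2) is condition (2.4) of [1]. That formula keeps the notation of [2], where $p$ is the spatial exponent. It must be read with $q$, as it is in [1, Proposition 4.1], where no time exponent occurs.

**Decay rates.** The constant $\eta_0$ in [1] is a decay rate for the linearized system. It cannot exceed ours, because each eigenvalue $\lambda$ of $\mathcal A$ gives a solution $e^{-\lambda t}z$.

**Condition (H3) is necessary.** The proof of [1, Theorem 4.8] uses $\alpha\not\equiv0$, although the statement omits it. The obstruction is also observed in [8]. Suppose $\zeta\ne0$ violates (H3). The data $u_0=0$, $\xi_0=\delta\zeta$ are then compatible, and the slip condition gives $\mathcal T(U,\Pi)\cdot\zeta=0$. Hence $(\mathbf J\xi\cdot\zeta)'=O(|\xi|^2)$. The bound $|\xi|\le C\delta e^{-\eta t}$ would give $\delta\,\mathbf J\zeta\cdot\zeta=O(\delta^2)$, which is false for small $\delta$.

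**Compatibility.** By (8) and the trace theorem, every solution with $\mathcal N$ small satisfies (2), together with
$$\|u_0-E\xi_0\|_Y\le C\mathcal N.\tag{11}$$
The condition in [1] is that $u_0-\phi\in Y$ for some $C^2$ field $\phi$ such that $v=\phi-E\xi_0$ lies in $V$, has $\gamma_0v=0$, and has $\gamma_1v=0$ if $p>3$. By Lemma 5(a), this implies (2) unless $p\le3$, $s\ge s_1$ and $\gamma_1v\ne0$. In that case (2) fails, so the asserted solution cannot exist.

**The norm of the data.** For $s\notin\{s_0,s_1\}$, Theorem 1 uses the same Besov norm as [1]. For $s\in\{s_0,s_1\}$, the bound $\mathcal N\le C\|u_0\|_B$ for small $u_0\in Y$ and $\xi_0=0$ would contradict (11) and Lemma 5(b). At these two values the norm of $Y$ is required, and Theorem 1 holds with it.

## References

1. H. Al Baba, A. Ghosh, B. Muha, Š. Nečasová, *$L^p$-strong solution to fluid-rigid body interaction system with Navier slip boundary condition*, J. Elliptic Parabol. Equ. 7 (2021); arXiv:1912.00352.
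2. C. Amrouche, M. Escobedo, A. Ghosh, *Semigroup theory for the Stokes operator with Navier boundary condition on $L^p$ spaces*, arXiv:1808.02001.
3. M. Badra, T. Takahashi, *Feedback stabilization of a fluid–rigid body interaction system*, Adv. Differential Equations 19 (2014), 1137–1184.
4. D. Bothe, J. Prüss, *$L_p$-theory for a class of non-Newtonian fluids*, SIAM J. Math. Anal. 39 (2007), 379–421.
5. G. Dore, *$L^p$ regularity for abstract differential equations*, Lecture Notes in Math. 1540, Springer, 1993, 25–38.
6. M. Geissert, K. Götze, M. Hieber, *$L^p$-theory for strong solutions to fluid-rigid body interaction in Newtonian and generalized Newtonian fluids*, Trans. Amer. Math. Soc. 365 (2013), 1393–1439.
7. M. Geissert, H. Heck, M. Hieber, *On the equation div $u=g$ and Bogovskiĭ's operator in Sobolev spaces of negative order*, Oper. Theory Adv. Appl. 168 (2006), 113–121.
8. T. Hishida, B. J. Jin, *Large time decay of the fluid-structure semigroup subject to the Navier slip-with-friction boundary condition*, arXiv:2611.26085.
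9. A. Inoue, M. Wakimoto, *On existence of solutions of the Navier–Stokes equation in a time dependent domain*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 24 (1977), 303–319.
10. B. J. Jin, *Regularity and decay for Navier-slip fluid-structure interaction in exterior domains*, arXiv:2607.19736.
11. D. Maity, M. Tucsnak, *$L^p$-$L^q$ maximal regularity for some operators associated with linearized incompressible fluid-rigid body problems*, Contemp. Math. 710 (2018), 175–201.
12. J. Prüss, G. Simonett, *Moving Interfaces and Quasilinear Parabolic Evolution Equations*, Birkhäuser, 2016.
13. T. Takahashi, *Analysis of strong solutions for the equations modeling the motion of a rigid-fluid system in a bounded domain*, Adv. Differential Equations 8 (2003), 1499–1532.
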